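\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fix}{\mathrm{Fix}\,}
\newcommand{\p}{\partial}

\begin{document}
\title{On symmetric periodic points of reversible maps on surfaces of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang proved that an area preserving reversible map of the annulus with a periodic point has infinitely many symmetric periodic points. We extend this theorem, with the optimal growth rate, to every surface $\Sigma$ of finite type and every isotopy class. If a reversible homeomorphism has no wandering point and more than $\chi(\Sigma)$ periodic points, then each curve fixed by the involution carries at least $cn^2$ symmetric periodic points of period at most $n$ for all large $n$. Without any assumption on recurrence, we show that the number of symmetric periodic orbits is either finite or grows at least quadratically. As an application, every closed orientable Riemannian surface with a reflection has at least quadratically many symmetric closed geodesics.
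\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results and applications}

Since the work of Birkhoff \cite{Bir15} and DeVogelaere \cite{DeV58}, symmetric periodic orbits of reversible systems have been found by intersecting the fixed curves of the involution with their images. This paper determines how many such orbits a reversible surface homeomorphism must have.

Throughout, $\Sigma$ is a surface of {\bf finite type}, that is, a compact connected surface with finitely many interior points removed. It may be non-orientable and may have boundary. Let $I\neq\Id$ be a continuous involution of $\Sigma$. A {\bf mirror} is a one-dimensional component of $\Fix I\cap\mathring\Sigma$. A homeomorphism $f$ of $\Sigma$ is a {\bf reversible map} if
$$
I\circ f\circ I=f^{-1}.
$$
A periodic point is {\bf symmetric} if its orbit is invariant under $I$. The word {\bf period} always means least period. We call $f$ {\bf non-wandering} if every nonempty open set meets one of its forward images. This holds whenever $f$ preserves a finite measure of full support.

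Every periodic point on $\Fix I$ is symmetric. We say that a subset $Y\subset\Fix I$ has {\bf quadratic growth} if
$$
\liminf_{n\to\infty}\frac{\#\{z\in Y\mid z\text{ is periodic of period}\leq n\}}{n^2}>0,
$$
where the numerator is allowed to be infinite.

Kang \cite[Theorem 1.1]{Kan18} proved a reversible version of Franks' theorem \cite{Fra92,Fra96}: an area preserving map of the open or closed annulus which is reversible with respect to the standard reflection and has a periodic point has infinitely many interior symmetric periodic points. Our main result is the following.

\begin{Thm}\label{thm:main}
Let $f$ be a non-wandering reversible map on $\Sigma$ with more than $\chi(\Sigma)$ periodic points. Then every mirror has quadratic growth. In particular, if $I$ has a mirror, there is $c>0$ such that $f$ has at least $cn^2$ interior symmetric periodic orbits of period at most $n$ for all large $n$.
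\end{Thm}

The periodic points in the hypothesis need be neither symmetric nor interior. Three are required on the sphere, two on the disk, and one on the annulus or the torus. If $\chi(\Sigma)<0$, none is required. The theorem therefore has no counterpart for general maps: closed orientable surfaces of genus at least two carry non-wandering homeomorphisms with finitely many periodic points, and these were classified by Le Calvez \cite{LeC22}. The exponent $2$ is optimal in every genus, and none of the hypotheses can be dropped, see Section \ref{sec:examples}. The conclusion can also be localized.

\begin{Cor}\label{cor:between}
Under the hypotheses of Theorem \ref{thm:main}, every open subarc of a mirror whose endpoints are periodic points has quadratic growth.
\end{Cor}

Recurrence is needed only to produce infinitely many symmetric periodic points. The growth rate is forced by reversibility alone.

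\begin{Thm}\label{thm:gap}
Let $f$ be an arbitrary reversible map on $\Sigma$. Every mirror either contains finitely many periodic points or has quadratic growth. Moreover, if $f$ has infinitely many symmetric periodic orbits, there is $c>0$ such that it has at least $cn^2$ interior ones of period at most $n$ for all large $n$.
\end{Thm}

In the identity class we can prescribe the period. Let $\varphi$ be Euler's function, and let $E$ be a nondegenerate interval, which may be open, closed or half-closed.

\begin{Thm}\label{thm:periods}
Let $f$ be a non-wandering reversible map isotopic to the identity. Assume that either
\begin{itemize}
\item[(a)] $\Sigma=\R/\Z\times E$, $I(x,y)=(-x,y)$, and $f$ has a fixed point, or
\item[(b)] $\Sigma$ is closed and orientable of genus at least two.
\end{itemize}
If a mirror $Y$ contains only finitely many fixed points, there is $c>0$ such that $Y$ contains at least $c\,\varphi(q)$ points of period $q$ for every sufficiently large $q$.
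\end{Thm}

The closest earlier results are due to Liu, Wang and Yan. They concern annulus maps which are isotopic to the identity and preserve a finite area. For these, \cite{LWY22a} refines Kang's theorem to periods prime to a given integer. The paper \cite{LWY22b} proves quadratic growth of the number of periodic orbits and remarks that a similar proof works for symmetric ones. See also Albach \cite{Alb25} for the non-symmetric count. Thus for area preserving maps, Theorem \ref{thm:periods}(a) is essentially theirs. Applied to $f^k$, it extends their refinement to non-wandering maps with a point of period $k$. To our knowledge, Theorem \ref{thm:main} for general surfaces, Theorem \ref{thm:gap} and Theorem \ref{thm:periods}(b) are new.

The lemmas of Section \ref{sec:twist} are versions of arguments in \cite{Kan18,LWY22a}. The division into cases by Nielsen--Thurston type in Section \ref{sec:hyperbolic} follows the pattern of \cite{FH03,LeC22}. The main step is the case in which the isotopy class of the mirror is invariant. There we replace rotation numbers by translation lengths in a tree, and construct a wandering domain when no rotation is present.

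\subsection{Applications to symmetric periodic orbits}

Let $X$ be a smooth nowhere vanishing vector field on a closed connected $3$-manifold $M$. As in \cite{AM24}, a {\bf Birkhoff section} is a smoothly immersed compact surface with the following properties. Its boundary covers periodic orbits. Its interior is embedded in the complement of these orbits and is transverse to $X$. It meets every orbit segment of some fixed duration. We do not require it to be invariant under any symmetry.

\begin{Thm}\label{thm:flow}
Suppose that the flow of $X$ has no wandering point, has a Birkhoff section, and has at least three periodic orbits. Let $\rho$ be a smooth involution with $\rho_*X=-X$, and let $\Lambda$ be a circle component of $\Fix\rho$. Then there is $c>0$ such that at least $ct^2$ periodic orbits of period at most $t$ meet $\Lambda$, for all large $t$. All these orbits are invariant under $\rho$.
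\end{Thm}

\begin{Cor}\label{cor:geodesic}
Consider a closed connected orientable Riemannian surface with an isometric involution $R$ that fixes a curve pointwise. There is $c>0$ such that, for all large $t$, at least $ct^2$ geometrically distinct closed geodesics of length at most $t$ satisfy $R(\gamma(s))=\gamma(-s)$.
\end{Cor}

Kang obtained infinitely many such geodesics on the sphere in the presence of an invariant Birkhoff annulus, and asked whether this assumption can be removed \cite[Section 1.2]{Kan18}. Infinitude without that assumption follows from the work of Colin, Hryniewicz and Rechtman on Reeb chords \cite{CHR25}. Their work also gives infinitude in Theorem \ref{thm:flow} for Reeb flows with a $\p$-strong Birkhoff section. Albach \cite{Alb25} proved that closed geodesics on the sphere, with no symmetry condition, grow with exponent at least two. What we add is the quadratic bound for symmetric orbits.

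\subsection{Questions}

We do not know whether Theorem \ref{thm:flow} holds for Reeb flows without assuming a Birkhoff section. It would also be interesting to describe the set of periods on a mirror in isotopy classes not covered by Theorem \ref{thm:periods}.

\section{Reversible maps and involutions}

We use the classical theory of periodic surface homeomorphisms of Brouwer, Ker\'ekj\'art\'o and Eilenberg, see \cite{CK94}. An orientation reversing involution of the plane is conjugate to a linear reflection. An involution of a compact surface is an isometry for a suitable smooth structure and Riemannian metric. Since homeomorphisms of $\Sigma$ extend over the punctures, $\Fix I$ consists of finitely many mirrors and finitely many further points.

If $f$ is reversible, so are its iterates. Also $fI$ is an involution which reverses $f$.

\begin{Lemma}\label{lem:basic}
Let $f$ be reversible.
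\begin{itemize}
\item[(i)] For $z\in\Fix I$, we have $f^n(z)\in\Fix I$ if and only if $f^{2n}(z)=z$. In particular, an orbit contains at most two points of $\Fix I$.
\item[(ii)] A periodic orbit is symmetric if and only if it meets $\Fix I\cup\Fix(fI)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Part (i) follows from $If^n(z)=f^{-n}(z)$. If $I(z)=f^m(z)$, then $If^j(z)=f^{m-j}(z)$. Hence $f^j(z)$ is fixed by $I$ when $m=2j$, and by $fI$ when $m=2j-1$. The converse in (ii) is immediate.
\end{proof}

\begin{Lemma}\label{lem:nw}
Positive iterates of a non-wandering homeomorphism, and its lifts to finite covers, are non-wandering.
\end{Lemma}
\begin{proof}
Let $U$ be open and nonempty, and let $U_m$ be the open set of points of $U$ whose forward orbit visits $U$ at least $m$ times. A point of $U_m$ which returns to $U_m$ lies in $U_{m+1}$, so every $U_m$ is nonempty. Take $z\in U_{m+1}$. Two of its visiting times are congruent modulo $m$, which proves the claim for the $m$-th iterate. Now let $U$ be the image of an open set $\hat U$ in an $m$-fold cover. At each visiting time, one of the $m$ preimages of $z$ is mapped into $\hat U$. So one of them visits $\hat U$ twice.
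\end{proof}

We recall two counts, see \cite{Neu77} and \cite[Section 2.1]{LWY22b}. In an interval of length $\epsilon$, the number of reduced fractions with denominator $q$ is asymptotic to $\epsilon\varphi(q)$. The number with denominator at most $n$ is asymptotic to $3\epsilon n^2/\pi^2$. Consequently $Y$ has quadratic growth as soon as it contains pairwise distinct points $z_{p/q}$, of period at most a constant times $q$, indexed by the reduced fractions in an interval. Note also that quadratic growth for an iterate of $f$ implies quadratic growth for $f$.

\section{Twist lemmas for reversible maps}\label{sec:twist}

No recurrence is assumed in this section.

\begin{Lemma}\label{lem:plane}
Let $R$ be a reflection of the plane with fixed line $\ell$ and open half-planes $\Pi_\pm$. Let $F$ be an orientation preserving homeomorphism with $RFR=F^{-1}$ and without fixed points on $\ell$. Then $F$ or $F^{-1}$ maps $\Pi_+\cup\ell$ into $\Pi_+$. In particular, $F$ has no periodic point on $\ell$.
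\end{Lemma}
\begin{proof}
The orientation reversing involution $J=FR$ fixes a properly embedded line $\ell'$ and exchanges its two sides. By assumption $\ell'\cap\ell=\emptyset$. Suppose $\ell'\subset\Pi_+$. Then $\Pi_-\cup\ell$ lies on one side of $\ell'$, and the other side is contained in $\Pi_+$. Thus $F(\Pi_+\cup\ell)=J(\Pi_-\cup\ell)\subset\Pi_+$. If $\ell'\subset\Pi_-$, we get $F(\Pi_-\cup\ell)\subset\Pi_-$ in the same way, and we conjugate by $R$.
\end{proof}

On the strip $S=\R\times E$ put
$$
T(x,y)=(x+1,y),\qquad R(x,y)=(-x,y),\qquad \ell=\{0\}\times\mathring E.
$$
Let $F$ be an orientation preserving homeomorphism of $S$ commuting with $T$. If $F^n(z)=T^m(z)$ with $n\geq1$, we say that $z$ has {\bf rotation number} $m/n$.

\begin{Lemma}\label{lem:strip}
Suppose that $(FR)^2$ is a power of $T$. Then $RFR=F^{-1}$. If moreover two points of $S$ have rotation numbers $a<b$, then for each reduced fraction $p/q\in(a,b)$ there is $z_{p/q}\in\ell$ with $F^q(z_{p/q})=T^p(z_{p/q})$.
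\end{Lemma}
\begin{proof}
The map $FR$ commutes with its square and conjugates $T$ to $T^{-1}$. Hence $(FR)^2=\Id$. It follows that $R$ reverses $H=T^{-p}F^q$. Suppose that $H$ has no fixed point on $\ell$. By Lemma \ref{lem:plane} and continuity, $H$ or $H^{-1}$ maps $\{x\geq0\}$ into itself, and therefore maps $\{x\geq k\}$ into itself for every $k\in\Z$. So $H$ cannot have both a positive and a negative rotation number. This contradicts $qa-p<0<qb-p$.
\end{proof}

\begin{Lemma}\label{lem:annulus}
Let $g$ be a reversible map in one of the following situations.
\begin{itemize}
\item[(i)] $\Sigma=\R/\Z\times E$, $I(x,y)=(-x,y)$, $Y=\{0\}\times\mathring E$, and $g$ is isotopic to the identity and has a fixed point.
\item[(ii)] $\Sigma=S^2$, $I$ is a reflection, $g$ preserves orientation and has at least three fixed points, and $Y$ is an open arc of the mirror bounded by two distinct fixed points.
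\end{itemize}
Suppose that $Y$ contains a periodic point but no fixed point. Then there are $\epsilon>0$ and pairwise distinct points $z_{p/q}\in Y$ of period $q$, indexed by the reduced fractions $p/q\in(0,\epsilon)$.
\end{Lemma}
\begin{proof}
Removing the endpoints of $Y$ reduces (ii) to (i). In case (i), choose a lift $F$ of $g$ to $S$ which has a fixed point. Since $(FR)^2$ lifts the identity, $R$ reverses $F$. By Lemma \ref{lem:plane}, $F$ has no periodic point on $\ell$. Thus the periodic point on $Y$ has rotation number $a\neq0$. Apply Lemma \ref{lem:strip} to the fractions between $0$ and $a$. The resulting points have distinct rotation numbers, so their projections are distinct. The period of each projection divides $q$, and it is a multiple of $q$ because $p/q$ is reduced.
\end{proof}

\section{Reversible maps on closed hyperbolic surfaces}\label{sec:hyperbolic}

In this section $\Sigma$ is a closed oriented hyperbolic surface and $I$ is an orientation reversing isometric involution. We fix a mirror $\alpha$, which is a simple closed geodesic.

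\begin{Prop}\label{prop:closed}
Let $g$ be an orientation preserving reversible map on $\Sigma$. Then either $\alpha$ has quadratic growth, or $\alpha$ contains only finitely many periodic points and $g$ has a wandering point.
\end{Prop}

By Lemma \ref{lem:nw}, we may replace $g$ by an iterate at any stage of the proof.

Let $\pi:\HH\to\Sigma$ be the universal cover, in the disk model, with deck group $\Gamma$. Lifts of homeomorphisms extend to the closed disk $\overline\HH$, and lifted isotopies do not change their action on $\p\HH$. Let $\LL$ be the set of geodesics covering $\alpha$. Distinct members of $\LL$ have disjoint closures in $\overline\HH$. The reflection $R_{\ell'}$ in any $\ell'\in\LL$ is a lift of $I$. Fix $\ell\in\LL$, put $R=R_\ell$, and let $\tau$ generate the stabilizer of $\ell$ in $\Gamma$.

We use the Nielsen--Thurston classification in the following form \cite{BLM83,FLP79,Iva92}. Here $i(\cdot,\cdot)$ is the geometric intersection number. After passing to an iterate, there are a finite, possibly empty, union $C$ of disjoint simple closed geodesics and a homeomorphism $\phi$ isotopic to $g$ with these properties.
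\begin{itemize}
\item[(1)] The map $\phi$ preserves a thin annulus around each component of $C$, and each component of the complement of these annuli. On each such {\bf piece} it is the identity or represents a pseudo-Anosov class.
\item[(2)] If $\phi$ is the identity on both sides of one of the annuli, then on that annulus it is a nonzero power of a Dehn twist.
\item[(3)] The system $C$ is canonical: it is the same for $g$ and $g^{-1}$, and it is natural under conjugation by homeomorphisms. Hence $I(C)=C$.
\item[(4)] If $a$ is an essential non-peripheral simple closed curve in a pseudo-Anosov piece, then $i(a,\phi^n(a))\geq\lambda^n$ for some $\lambda>1$ and all large $n$.
\end{itemize}

\begin{Lemma}\label{lem:pA}
If $\alpha$ meets a pseudo-Anosov piece $W$, then $\alpha$ has quadratic growth.
\end{Lemma}
\begin{proof}
If $\alpha\subset W$, put $a=\alpha$. Otherwise take an arc $u$ of $\alpha\cap W$, and a regular neighborhood in $W$ of the union of $u$ and the boundary circles it touches. As $W$ is not a pair of pants, this neighborhood has a boundary curve $a$ which is essential and non-peripheral in $W$. We have the usual surgery estimate
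$$
i(a,\phi^n(a))\leq4\,i(\alpha,\phi^n(\alpha))+4.
$$
Indeed, $\phi^n(a)$ arises by the same construction from an arc $u_n$ of the geodesic homotopic to $\phi^n(\alpha)$. Use a much thinner neighborhood for $u_n$. Then each of the at most two strands along $u_n$ meets $a$ at most twice per point of $u\cap u_n$ and once near each end, and there are no other intersections.

By (4), $\#(\alpha\cap g^n(\alpha))\geq i(\alpha,\phi^n(\alpha))$ grows exponentially. These points have period at most $2n$ by Lemma \ref{lem:basic}.
\end{proof}

\begin{Lemma}\label{lem:Dehn}
If $\alpha$ meets no pseudo-Anosov piece and crosses a component $c$ of $C$, then $\alpha$ has quadratic growth.
\end{Lemma}
\begin{proof}
Let $\tilde c$ be a lift of $c$ crossing $\ell$, and let $\delta$ generate its stabilizer in $\Gamma$. By (3), $R(\tilde c)$ covers a component of $C$. It meets $\tilde c$, so it equals $\tilde c$. Hence $\tilde c$ is perpendicular to $\ell$. Fermi coordinates along $\tilde c$ now identify $(\overline\HH\setminus\p\tilde c,\delta,R)$ with the closed strip $(S,T,R)$ of Section \ref{sec:twist}.

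The pieces on both sides of $c$ meet $\alpha$, so $\phi$ is the identity on them. By (2), some lift of $\phi$ is the identity on the lifted piece on one side of $\tilde c$, and equals $\delta^k$ with $k\neq0$ on the lifted piece on the other side. Let $F$ be the corresponding lift of $g$. It commutes with $\delta$. The limit sets of the two lifted pieces give a point of rotation number $0$ on one boundary line of $S$, and a point of rotation number $k$ on the other. The deck transformation $(FR)^2$ preserves $\p\tilde c$, so it is a power of $\delta$. By Lemma \ref{lem:strip}, for each reduced $p/q$ strictly between $0$ and $k$, the map $H_{p/q}=\delta^{-p}F^q$ fixes a point $z_{p/q}\in\ell$. Its projection has period at most $q$.

It remains to show that these projections are distinct. On each boundary line of $S$, the map $F$ lifts a circle homeomorphism with rotation number $0$ or $k$. Therefore the fixed set in $\p\HH$ of every positive power of $H_{p/q}$ is exactly $\p\tilde c$. Suppose $z_{p'/q'}=\tau^j(z_{p/q})$. Then
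$$
H_{p'/q'}^{\,q}=\tau^jH_{p/q}^{\,q'}\tau^{-j},
$$
since both sides lift $g^{qq'}$ and fix $z_{p'/q'}$. So $\tau^j$ preserves $\p\tilde c$, which forces $j=0$. The identity then gives $p'q=pq'$.
\end{proof}

In the remaining case, $\alpha$ is a component of $C$ or lies in a piece on which $\phi$ is the identity. So $g(\alpha)$ is isotopic to $\alpha$, and some lift $F_0$ of $g$ preserves $\p\ell$. The map $F=F_0RF_0^{-1}R$ lifts $g^2$, is reversed by $R$, and fixes both endpoints of $\ell$. The conjugate $F\tau F^{-1}$ generates the stabilizer of $\ell$ and has the same attracting point as $\tau$, so it equals $\tau$. Replacing $g$ by $g^2$, we have a lift $F$ of $g$ with
\begin{equation}\label{eq:F}
RFR=F^{-1},\qquad F\tau=\tau F,\qquad F|_{\p\ell}=\Id.
\end{equation}

\begin{Lemma}\label{lem:tree}
In this case, if $F^n(\ell)$ meets a member of $\LL\setminus\{\ell\}$ for some $n\in\Z$, then $\alpha$ has quadratic growth.
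\end{Lemma}
\begin{proof}
Consider the tree whose vertices are the components of $\HH\setminus\pi^{-1}(\alpha)$ and whose edges, of length one, are the members of $\LL$. Write $d(\ell',\ell'')$ for the distance between the midpoints of two edges. The map $g$ is isotopic to a homeomorphism preserving $\alpha$. Therefore each lift $A$ of an element of $\langle g,I\rangle$ acts on the tree by an isometry $A_*$, determined by its action on $\p\HH$. We have $F_*\ell=\ell$, and $R_{\ell'}$ inverts the edge $\ell'$. Let $\|A\|$ be the translation length of $A_*$.

Let $x\in\Sigma$ satisfy $g^k(x)=x$ with $k\geq1$. Choose $z\in\pi^{-1}(x)$, let $A$ be the lift of $g^k$ fixing $z$, and put
$$
\sigma(x)=\|A\|/k.
$$
Translation length is homogeneous and invariant under conjugation, so $\sigma(x)$ depends only on $x$.

Suppose that $z\in\ell$ and $F^q(z)\in\ell'$, where $q\geq1$ and $\ell'\in\LL\setminus\{\ell\}$. Then
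\begin{equation}\label{eq:A}
A=R\circ(F^{-q}R_{\ell'}F^q)
\end{equation}
lifts $g^{2q}$ and fixes $z$. The isometry $A_*$ is a product of inversions of the edges $\ell$ and $F_*^{-q}\ell'$, which are at distance $d(\ell,\ell')$. Hence $\|A\|=2d(\ell,\ell')$, and
\begin{equation}\label{eq:speed}
g^{2q}(\pi(z))=\pi(z),\qquad \sigma(\pi(z))=d(\ell,\ell')/q.
\end{equation}

Applying $R$ if necessary, we may take $n\geq1$ in the hypothesis. Then \eqref{eq:A} gives a lift $A$ of $g^{2n}$ which fixes a point $z\in\ell$ and has $\|A\|\geq2$. For $j\geq1$ put $\gamma_j=F^{2nj}A^{-j}\in\Gamma$. We have $F^{2nj}(z)=\gamma_j(z)\in\gamma_j\ell$ and
$$
d(\ell,\gamma_j\ell)=d(\ell,A_*^{-j}\ell)\geq2j.
$$
For $1\leq p\leq j$, let $\ell_p$ be the edge at distance $p$ from $\ell$ on the segment from $\ell$ to $\gamma_j\ell$. Its closure separates $\gamma_j\ell$ from $\p\ell$ in $\overline\HH$. The curve $F^{2nj}(\ell)$ meets $\gamma_j\ell$ and ends at $\p\ell$, so it meets $\ell_p$. By \eqref{eq:speed}, $\alpha$ contains a point of period at most $4nj$ with $\sigma=p/(2nj)$. Distinct fractions $p/j\in(0,1]$ give distinct points.
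\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
By the three lemmas we may assume that \eqref{eq:F} holds and that no $F^n(\ell)$ meets a member of $\LL\setminus\{\ell\}$. These assumptions pass to iterates. Together with Lemma \ref{lem:basic}(i), applied to $F$, they give
\begin{equation}\label{eq:return}
z\in\ell,\quad g^n(\pi(z))\in\alpha\quad\Longrightarrow\quad F^{2n}(z)=z.
\end{equation}
Put $P=\Fix F\cap\ell$, a $\tau$-invariant set. If $\alpha$ contains a periodic point, we use \eqref{eq:return} and pass to an iterate so that $P\neq\emptyset$. If $\pi(P)$ is infinite, we are done. So assume that $\pi(P)$ is finite.

Suppose first that $\ell\setminus P$ contains a periodic point of $F$. It lies in a bounded component $\beta$ of $\ell\setminus P$. Apply Lemma \ref{lem:annulus}(ii) to the arc $\beta$ in the one-point compactification of $\HH$, with the point at infinity as third fixed point. Since $\pi$ is injective on $\beta$, the mirror $\alpha$ has quadratic growth.

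Suppose now that $\ell\setminus P$ contains no periodic point of $F$. By \eqref{eq:return}, the periodic points on $\alpha$ form the finite set $\pi(P)$. We must find a wandering open set. Let $\beta$ be a component of $\ell\setminus P$; it is a bounded interval or all of $\ell$. By \eqref{eq:return},
\begin{equation}\label{eq:disjoint}
g^n(\pi(\beta))\cap\alpha=\emptyset\qquad\text{for all }n\neq0.
\end{equation}
So the arcs $\beta_n=F^n(\beta)$ are pairwise disjoint, and they have the same two endpoints in $\overline\HH$. Let $B_n\subset\HH$ be the Jordan domain bounded by $\overline{\beta_n}\cup\overline{\beta_{n+1}}$. Then $B_n=F^n(B_0)$. We claim that
\begin{equation}\label{eq:B}
B_n\cap\pi^{-1}(\alpha)=\emptyset\qquad\text{for all }n\in\Z.
\end{equation}

Orient all the arcs from the same endpoint. Write $\beta_j\prec\beta_k$ if the Jordan domain they bound lies on the left of $\beta_j$. By the theta curve theorem this is a total order, and a third arc meets that domain only if it is between $\beta_j$ and $\beta_k$ in the order. The map $F$ preserves orientation and fixes both endpoints, so it preserves the order. Hence $(\beta_n)$ is monotone, and $\beta\cap B_n=\emptyset$. Next, each component of $\pi^{-1}(\alpha)\setminus\overline\beta$ avoids $\p B_n$ by \eqref{eq:disjoint}. It also has an end at a point of $\p\HH$ outside $\overline{B_n}$. So it misses $B_n$, and \eqref{eq:B} follows.

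By \eqref{eq:B}, the connected open set $V=\pi(B_0)$ is disjoint from $g^n(\alpha)$ for every $n\in\Z$. The set $\overline{B_0}\cap\HH$ is either compact or $\tau$-invariant with compact quotient. Therefore
$$
\overline V\subset V\cup\alpha\cup g(\alpha).
$$
Suppose $g^n(V)\cap V\neq\emptyset$ for some $n\geq1$. As $g^n(V)$ is connected and misses $\alpha\cup g(\alpha)$, we get $g^n(V)\subset V$. Thus $g^{n+1}(\pi(\beta))\subset\overline{g^n(V)}\subset\overline V$. But $g^{n+1}(\pi(\beta))$ misses $V$, since it lies in $g^{n+1}(\alpha)$, and it misses $\alpha\cup g(\alpha)$ by \eqref{eq:disjoint}. This contradiction shows that $V$ is wandering.
\end{proof}

\section{Proofs of the main results}

\subsection{Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:between} and Theorem \ref{thm:gap}}

\begin{Prop}\label{prop:general}
Suppose that $\p\Sigma=\emptyset$ and $\chi(\Sigma)<0$. Let $f$ be reversible and let $Y$ be a mirror. Then either $Y$ has quadratic growth, or $Y$ contains only finitely many periodic points and $f$ has a wandering point.
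\end{Prop}
\begin{proof}
Write $\Sigma=\bar\Sigma\setminus\{x_1,\dots,x_s\}$ with $\bar\Sigma$ closed. Put $\Gamma_0=\pi_1(\Sigma)$, and let $\Gamma_{j+1}$ be generated by the squares in $\Gamma_j$. These are characteristic subgroups whose indices are powers of two, and for $j\geq1$ the corresponding covers are orientable. If $s=0$, take $j=1$. If $s\geq1$, then $\Gamma_0$ is free, hence residually a finite $2$-group, so $\bigcap_j\Gamma_j=\{1\}$. The loop around $x_i$ has infinite order in $\Gamma_0$. We can therefore take $j$ so large that its order $e_i$ in $\Gamma_0/\Gamma_j$ is even and larger than $s$, for every $i$.

Fill in the punctures of the cover given by $\Gamma_j$. We obtain a closed orientable surface $\hat\Sigma$ and a regular branched cover $\hat\Sigma\to\bar\Sigma$ of some degree $m$, with
$$
\chi(\hat\Sigma)=m\Big(\chi(\Sigma)+\sum_{i=1}^s\frac1{e_i}\Big)<0.
$$
Every homeomorphism of $\Sigma$ lifts to $\hat\Sigma$. Choose a point $\hat y$ over $Y$, the lift $\hat I$ of $I$ fixing $\hat y$, and any lift $\hat f$ of $f$. Then $\hat I$ is an orientation reversing involution. The map
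$$
g=\hat f\hat I\hat f^{-1}\hat I
$$
preserves orientation, lifts $f^2$, and is reversed by $\hat I$. Pull back an $I$-invariant conformal structure from $\bar\Sigma$. For the corresponding hyperbolic metric, $\hat I$ and all deck transformations are isometries. Let $\alpha$ be the mirror of $\hat I$ through $\hat y$.

At a branch point on $\alpha$, the stabilizer in the deck group is cyclic of even order. So it contains the half-turn, which exchanges the two halves of $\alpha$ at that point. These two halves thus project into the same mirror of $\Sigma$. It follows that $\alpha$, with its finitely many branch points removed, projects into $Y$. By path lifting it projects onto $Y$.

The projection is at most $m$-to-one. Points of period at most $n$ for $g$ project to points of period at most $2n$ for $f$, and preimages of periodic points are periodic. Finally, if $f$ is non-wandering, then so is $g$ by Lemma \ref{lem:nw}. The assertion now follows from Proposition \ref{prop:closed}.
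\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be a mirror. Suppose first that $f$ has more than $\chi(\Sigma)$ interior periodic points. Since $I$ permutes the periodic orbits, there is a finite set $P\subset\mathring\Sigma$, possibly empty, which is invariant under $f$ and $I$ and satisfies $\chi(\mathring\Sigma\setminus P)<0$. Proposition \ref{prop:general}, applied to a component of $Y\setminus P$, gives quadratic growth.

Otherwise $f$ has a periodic point on $\p\Sigma$ and $\chi(\Sigma)\in\{0,1\}$. Double $\Sigma$, $f$ and $I$ along the boundary. The doubled map is reversible and non-wandering, and we claim that it has more than $2\chi(\Sigma)$ periodic points. This is clear if $\chi(\Sigma)=0$. If $\chi(\Sigma)=1$, then $\Sigma$ is a disk. An orientation preserving homeomorphism of the plane without fixed points has wandering points, by Brouwer's translation theorem. So $f^2$ has an interior fixed point, and the double has at least three periodic points. The first case therefore applies to the double. Its mirror containing $Y$ lies in the union of $Y$, the copy of $Y$, and at most two further points. Hence $Y$ has quadratic growth.

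The statement about orbits follows from Lemma \ref{lem:basic}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:between}]
Remove the orbits of the endpoints, which are invariant under $I$. This lowers the Euler characteristic by the number of periodic points removed, so Theorem \ref{thm:main} still applies. The subarc contains a mirror of the new surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $Y$ be a mirror with infinitely many periodic points. Choose a finite invariant set $P$ as above, with $\chi(\mathring\Sigma\setminus P)<0$. Some component of $Y\setminus P$ contains infinitely many periodic points, and Proposition \ref{prop:general} gives quadratic growth.

Now suppose that there are infinitely many symmetric periodic orbits. If $fI=\Id$, every point is symmetric of period at most two. Otherwise, by Lemma \ref{lem:basic}(ii), some mirror of $I$ or of $fI$ contains infinitely many periodic points. Apply the first assertion and Lemma \ref{lem:basic}(i) to that involution. The orbits obtained are symmetric by Lemma \ref{lem:basic}(ii).
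\end{proof}

\subsection{Proof of Theorem \ref{thm:periods}}

By Theorem \ref{thm:main}, $Y$ contains a periodic point $x$ which is not fixed. It suffices to find $\epsilon>0$ and, for each $q$, distinct points of period $q$ on $Y$ indexed by the reduced fractions $p/q\in(0,\epsilon)$.

(a) If $Y$ contains no fixed point, apply Lemma \ref{lem:annulus}(i), after a half-turn of the annulus if necessary. Otherwise compactify $\mathring\Sigma$ to a sphere by adding its two ends, which are fixed. The component of $Y\setminus\Fix f$ containing $x$ is an arc bounded by two distinct fixed points. The sphere contains at least three fixed points, so Lemma \ref{lem:annulus}(ii) applies.

(b) Choose a hyperbolic metric for which $I$ is an isometry, and use the notation of Section \ref{sec:hyperbolic} with $\alpha=Y$. Let $F$ be the unique lift of $f$ commuting with $\Gamma$. It is the identity on $\p\HH$, and uniqueness gives $RF^{-1}R=F$. Lift $x$ to $z\in\ell$ and write $F^n(z)=\gamma(z)$ with $n\geq1$ and $\gamma\in\Gamma$.

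Suppose $\gamma=\Id$. By Lemma \ref{lem:plane}, $F$ has a fixed point on $\ell$. The set of these fixed points is discrete and $\tau$-invariant, so $z$ lies in a bounded component $\beta$ of its complement in $\ell$. Apply Lemma \ref{lem:annulus}(ii) to $\beta$ in the one-point compactification of $\HH$. The projection $\pi$ is injective on $\beta$. It preserves the periods of periodic points of $F$, since $\Gamma$ is torsion free and commutes with $F$.

Suppose $\gamma\neq\Id$. From $R\gamma R(z)=F^{-n}(z)=\gamma^{-1}(z)$ we get $R\gamma R=\gamma^{-1}$. So the axis of $\gamma$ is perpendicular to $\ell$. Write $\gamma=\delta^k$, where $k\geq1$ and $\delta$ generates the stabilizer of the axis. As in Lemma \ref{lem:Dehn}, remove the endpoints of the axis from $\overline\HH$ to get a closed strip with $T=\delta$. Its boundary points have rotation number $0$, and $z$ has rotation number $k/n$. Lemma \ref{lem:strip} gives $z_{p/q}\in\ell$ with
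$$
F^q(z_{p/q})=\delta^p(z_{p/q})
$$
for each reduced $p/q\in(0,k/n)$. Let $q'\mid q$ be the period of $\pi(z_{p/q})$, and write $F^{q'}(z_{p/q})=\gamma'(z_{p/q})$ with $\gamma'\in\Gamma$. Then $(\gamma')^{q/q'}=\delta^p$. So $\gamma'$ is a power of $\delta$ and $q/q'$ divides $p$, which gives $q'=q$. For fixed $q$, the point $\pi(z_{p/q})$ determines the conjugacy class of $\delta^p$, hence its hyperbolic translation length, hence $p$. \qed

\subsection{Proofs of Theorem \ref{thm:flow} and Corollary \ref{cor:geodesic}}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
We first build an invariant section, using the averaging argument of Schwartzman and Fried \cite{Sch57,Fri82}. Let $\Sigma_0$ be a Birkhoff section meeting every orbit segment of duration $t_0$. Choose a $\rho$-invariant finite union $K$ of at least three periodic orbits which contains $\p\Sigma_0$. Blow up $K$, replacing each of its points by the circle of normal directions. This gives a compact manifold $\bar M$ with interior $M\setminus K$ and at least three boundary components. The involution $\rho$ and the flow $\psi^t$ of $X$ extend smoothly to $\bar M$.

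Blow up also the finitely many points where the interior of $\Sigma_0$ meets $K$. Because $\Sigma_0$ is immersed up to its boundary, we obtain a compact surface $\bar\Sigma_0$ with a smooth map to $\bar M$. Let $\omega$ be a closed $1$-form on $\bar M$ whose integral over each loop in $M\setminus K$ is its intersection number with $\Sigma_0$, co-oriented by $X$. Loops in $\Sigma_0\setminus K$ can be pushed off $\Sigma_0$ along $X$. Hence the pullback of $\omega$ to $\bar\Sigma_0$ is exact, with a bounded primitive.

Let $\gamma$ be an orbit segment in $M\setminus K$ of duration $t$ with both ends on $\Sigma_0$. It meets $\Sigma_0$ at least $t/t_0$ times, always positively. Close it up by paths in $\Sigma_0\setminus K$ and one of finitely many fixed paths joining the components of $\Sigma_0$. The closing path contributes a bounded amount to the integral of $\omega$. After being pushed off along $X$, it also contributes a bounded amount to the intersection number. Thus
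$$
\int_\gamma\omega\geq t/t_0-b
$$
for a constant $b$. Since $\omega(X)$ is bounded, after enlarging $b$ this holds for all orbit segments in $M\setminus K$, and by continuity for those in $\bar M$. Fix $t>bt_0$ and put
$$
\omega_1=\frac1t\int_0^t(\psi^s)^*\omega\,ds,\qquad \eta=\omega_1-\rho^*\omega_1.
$$
Then $\omega_1(X)>0$ on $\bar M$. So $\eta$ is a closed form with integer periods, $\eta(X)>0$ and $\rho^*\eta=-\eta$. It is not exact, because $\bar M$ is compact. Rescale it so that its group of periods is $\Z$.

The circle $\Lambda$ is nowhere tangent to $X$, so there is $x_0\in\Lambda\setminus K$. Define $\theta:\bar M\to\R/\Z$ by $\theta(x)=\int_{x_0}^x\eta$. As $X$ is tangent to $\p\bar M$, the map $\theta$ is a fibration whose fibers are compact, connected, and meet every boundary component. Moreover $\theta\circ\rho=-\theta$. Hence $\Sigma=\theta^{-1}(0)\setminus\p\bar M$ is a $\rho$-invariant surface of finite type. It has at least three ends, so $\chi(\Sigma)<0$.

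The return map on $\Sigma$ is non-wandering, is reversed by $\rho|_\Sigma$, and has bounded return time. On $\Fix\rho\setminus K$ we have $2\theta=0$. So the component of $\Lambda\setminus K$ through $x_0$ lies in $\Sigma$, and it is a mirror. Theorem \ref{thm:main} and Lemma \ref{lem:basic}(i) complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geodesic}]
The geodesic flow on the unit tangent bundle preserves volume and is reversed by $\rho(x,v)=(R(x),-dR(v))$. The unit normals on one side of a mirror of $R$ form a circle component $\Lambda$ of $\Fix\rho$. By a theorem of Alves and Mazzucchelli \cite[Theorem D]{AM24}, the geodesic flow of every closed orientable Riemannian surface has a Birkhoff section. There are at least two geometrically distinct closed geodesics, by minimization in positive genus and by the Lusternik--Schnirelmann theorem on the sphere \cite{Gra89}. These give four periodic orbits, so Theorem \ref{thm:flow} applies. A geodesic with $\dot\gamma(0)\in\Lambda$ satisfies $R(\gamma(s))=\gamma(-s)$, and each closed geodesic accounts for at most two orbits.
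\end{proof}

\subsection{Sharpness of Theorem \ref{thm:main}}\label{sec:examples}

{\it The exponent.} Take $f(x,y)=(x+y,y)$ and $I(x,y)=(-x,y)$ on $\R/\Z\times[0,1]$ or on the torus. Each horizontal circle meets $\Fix I\cup\Fix(fI)$ in at most four points. The points of period $q$ lie on the circles $y=p/q$. So there are $O(n^2)$ symmetric orbits of period at most $n$. Collapsing the boundary circles of the annulus gives an example on the sphere.

For genus $h\geq2$, slit two copies of the torus along an $I$-invariant family of $h-1$ disjoint arcs in the circle $y=0$, and glue them crosswise. The map $f$ fixes this circle pointwise, and both $f$ and $I$ preserve its sides. So both lift sheet by sheet to the resulting branched double cover. The lifted map is area preserving and reversible, and it again has $O(n^2)$ symmetric orbits of period at most $n$.

{\it The hypotheses.} Irrational rotations of the sphere, the disk, the annulus and the torus about an axis of symmetry are reversible and have exactly $\chi(\Sigma)$ periodic points. Next, on a closed surface take a Morse function which is odd under an isometric reflection. The time-one map of its gradient flow is reversible and has finitely many periodic points, so the non-wandering hypothesis is needed.

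Finally, on $\R^2/\Z^2$ let $u$ be the distance to the origin, and consider the Lipschitz vector field $u\cdot(1,\sqrt2)$. Its time-one map preserves the finite measure $u^{-1}dx\,dy$, is reversed by $-\Id$, and has exactly one periodic point. So the existence of a mirror is needed as well.

\end{document}
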